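\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\G}{\mathbb G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[Sharp multiplicativity for Hilbert schemes of fibered surfaces]{Sharp multiplicativity and multiplicative splittings of the perverse filtration for Hilbert schemes of fibered surfaces}
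\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
Let $S\to C$ be a smooth quasi-projective surface properly fibered in curves of genus $g$, and let $n\ge2$. For every pair $(p,q)$ we find the smallest perverse truncation for $S^{[n]}\to C^{(n)}$ which receives the product of the $p$-th and the $q$-th truncations. The largest excess over $p+q$ is $0$ if $g=1$ and $\lfloor n/2\rfloor$ otherwise. We also find all fibered surfaces for which the filtration has a multiplicative splitting, both in cohomology and in the derived category. For a relatively minimal projective elliptic surface, either kind of splitting exists if and only if the canonical class is numerically trivial.

\tableofcontents

\section{Introduction}

\subsection{The multiplicativity problem}
Weight filtrations respect the cup product, so the $P=W$ conjecture of de Cataldo, Hausel and Migliorini \cite{dCHM} predicted the same for the perverse filtration of a Hitchin map. A general proper map has no such property. The maps $S^{[n]}\to C^{(n)}$ attached to fibered surfaces $S\to C$ include Hitchin systems, compact Lagrangian fibrations, and many maps which are neither. They are therefore a natural class on which to look for the exact extent of multiplicativity.

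Zhang \cite[Theorem 4.18]{Z1} proved that the perverse filtration on $H^*(S^{[n]})$ is multiplicative when $S$ is projective with numerically trivial canonical class. In \cite{Z2} he showed that multiplicativity for $n\ge2$ forces the fibers to have genus one, and he proved the converse for $n=2$ and for fibrations of Hitchin type over $\A^1$. He also showed there that a multiplicative splitting of $H^*(S)$ induces one of $H^*(S^{[n]})$ exactly when $K_S$ lies in the middle summand. The cohomology of the individual fibers is treated in \cite{Z3}.

For abelian fibrations there are general results in the derived category. The perverse truncations are multiplicative for the dualizable abelian fibrations of Maulik, Shen and Yin \cite{MSY1}, and for Ng\^o fibrations by Wang, Wang and Yu \cite{WWY}. A multiplicative \emph{decomposition} is a stronger structure. Bae, Maulik, Shen and Yin \cite{BMSY} found compactified Jacobian fibrations without one. Maulik, Shen and Yin \cite{MSY2} construct one for many Lagrangian fibrations and ask which morphisms admit one \cite[Question 0.1]{MSY2}.

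These results leave two problems for $S^{[n]}\to C^{(n)}$. The first is to find the correct estimate when the fibers of $S$ have arbitrary genus. The second is to decide when a multiplicative splitting exists, whether or not it is induced from $S$. We solve both.

\subsection{Perverse filtration}
We work over $\mathbb C$. Cohomology and Chow groups have rational coefficients. A \emph{fibered surface} is a proper surjective morphism $f:S\to C$ with connected fibers from a smooth connected quasi-projective surface to a smooth curve. We write $F$ for a general fiber, $g$ for its genus, and $K$ for the canonical class of $S$. Fix $n\ge2$ and put
$$
h:X=S^{[n]}\longrightarrow B=C^{(n)},\qquad \cK=Rh_*\Q_X,\qquad P_p\cK={}^{\mathfrak p}\tau_{\le n+p}\cK .
$$
The image of $\mathbb H^*(B,P_p\cK)$ in $H^*(X)$ is denoted by $P_pH^*(X)$. This is the filtration of \cite{Z1}; it has $P_{-1}=0$ and $P_{2n}=H^*(X)$. It is unchanged if $C$ is mapped finitely to another curve, so by Stein factorization the connectedness of the fibers is no restriction in cohomology.

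\begin{definition}
A \emph{perverse decomposition} is a decomposition $\cK=\bigoplus_a\cK_a$ in $D^b_c(B)$ with $\cK_a[n+a]$ perverse. It is a \emph{multiplicative decomposition} if the cup product maps $\cK_a\otimes\cK_b$ to $\cK_{a+b}$. A \emph{multiplicative splitting} is a decomposition $H^*(X)=\bigoplus_aG_a$ into graded subspaces such that $P_p=\bigoplus_{a\le p}G_a$ and $G_a\cup G_b\subset G_{a+b}$.
\end{definition}

\noindent
A multiplicative decomposition gives a multiplicative splitting, and the latter implies $P_p\cup P_q\subset P_{p+q}$.

\subsection{Main results}
For integers $p,q\ge0$ define
$$
\mu(p,q)=
\begin{cases}
\min\{\,p+q,\ 2n\,\}& \text{if } g=1,\\[3pt]
\min\left\{\,p+q+\min\left(p,q,\lfloor \tfrac n2\rfloor\right),\ \ n+\lfloor\tfrac{p+q}2\rfloor,\ \ 2n\,\right\}&\text{if } g\ne1 .
\end{cases}
$$

\begin{theorem}\label{A}
Let $f:S\to C$ be any fibered surface.
\begin{enumerate}
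\item The cup product $P_p\cK\otimes P_q\cK\to\cK$ factors through $P_e\cK$ if and only if $e\ge\mu(p,q)$. In particular
$$
P_pH^*(S^{[n]})\cup P_qH^*(S^{[n]})\subset P_{\mu(p,q)}H^*(S^{[n]}).
$$
\item If $S$ is projective, the index $\mu(p,q)$ in this inclusion cannot be lowered for any $(p,q)$. For arbitrary $S$, it cannot be lowered when $p=q\le n/2$.
\end{enumerate}
\end{theorem}

\noindent
There is no hypothesis on $K$ or on the singular fibers, and the upper bound comes from an identity in Chow groups. When $g=1$ and $h$ carries the structure of a Ng\^o fibration, the upper bound also follows from \cite{WWY}. Our proof uses no group action and treats all genera together.

To state the second result, let $g=1$ and let $S_0\to C$ be the relatively minimal model. If $C$ is projective, the canonical bundle formula gives $K_{S_0}\equiv\kappa F$ with
$$
\kappa=2g(C)-2+\chi(\cO_S)+\sum_i(1-1/m_i),
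$$
where the $m_i$ are the multiplicities of the multiple fibers. Call a fiber \emph{rational} if all its components are rational curves.

\begin{theorem}\label{B}
If $g\neq1$, there is no multiplicative splitting. If $g=1$ and $C$ is affine, there is a multiplicative decomposition. Suppose that $g=1$ and $C$ is projective. Then:
\begin{enumerate}
\item A multiplicative splitting of $H^*(S^{[n]})$ exists if and only if either $\kappa=0$, or $S\ne S_0$ and $b_1(S)=b_1(C)$.
\item A multiplicative decomposition of $Rh_*\Q_X$ exists if and only if either $\kappa=0$, or some rational fiber contains a $(-1)$-curve.
\end{enumerate}
\end{theorem}

\noindent
So for relatively minimal projective elliptic surfaces, the hypothesis $K\equiv0$ of \cite{Z1} is unnecessary for the filtration, and it is necessary and sufficient for a splitting. Theorem \ref{B} answers \cite[Question 0.1]{MSY2} for all maps $S^{[n]}\to C^{(n)}$ with $n\ge2$. The existence statement in (1) can also be deduced from \cite[Theorem 1.6]{Z2}. The non-existence statements concern arbitrary splittings and need a different argument.

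\begin{example}
Let $S_0\to\mathbb P^1$ be a rational elliptic surface with a section, so that $\kappa=-1$. The perverse filtration for $S_0^{[n]}\to\mathbb P^n$ is multiplicative and has no multiplicative splitting. After blowing up a point of a smooth fiber, there is a multiplicative splitting but no multiplicative decomposition. If the point is moved to a singular fiber, there is a multiplicative decomposition.
\end{example}

In Section 2 we express the cup product through diagonals and Chern classes, keeping track of supports over $S^{(n)}$. This replaces the theorem of Lehn and Sorger \cite{LS} used in \cite{Z1}. Section 3 describes the perverse decomposition by correspondences. Theorems \ref{A} and \ref{B} are proved in Sections 4 and 5.

\section{The cup product over the symmetric product}
\noindent
This section does not involve the fibration. In cohomology and without supports, universal formulas for the cup product go back to \cite{Lehn,LS,LQW}. To obtain the version we need, we use Voisin's idea of computing on a family of zero loci whose configuration spaces have simple Chow groups \cite{V1,V2}, together with the disjoint union argument of \cite{EGL}.

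\subsection{Incidence cycles}
Let $\lambda=(m_1,\dots,m_l)$ be a list of positive integers with sum $n$. Let $\Gamma_\lambda\subset S^l\times S^{[n]}$ be the reduced locus of pairs $(x,\xi)$ such that the cycle of $\xi$ is $\sum m_ix_i$. It has pure dimension $n+l$, and we view it as a correspondence from $S^l$ to $S^{[n]}$. Put $\varepsilon_\lambda=(-1)^{n-l}\prod m_i$. By de Cataldo and Migliorini \cite[\S\S5--6]{dCM}, for partitions $\lambda,\lambda'$ of $n$ we have
\begin{equation}\label{dcm}
{}^t\Gamma_{\lambda'}\circ\Gamma_\lambda=
\begin{cases}\varepsilon_\lambda\sum_{w\in\Aut\lambda}w&\lambda=\lambda',\\0&\lambda\ne\lambda',\end{cases}
\qquad\qquad
\sum_\lambda\frac{\Gamma_\lambda\circ{}^t\Gamma_\lambda}{\varepsilon_\lambda\,|\Aut\lambda|}=\id .
\end{equation}
These are identities of cycles on the fiber products over $S^{(n)}$. We write $\delta=c_1(\cO^{[n]})$, so that the boundary divisor has class $-2\delta$.

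Fix $r\ge1$; only $r=1$ and $r=3$ will be used. Let $I=I_1\sqcup\dots\sqcup I_r$ be a nonempty finite set whose elements have positive integer weights. We call the $I_j$ its \emph{colors}. We say that $I$ is \emph{balanced} if all colors have the same total weight, denoted by $n(I)$. A set partition $\fa$ of $I$ is balanced if each of its blocks is. Let $\Delta_\fa:S^\fa\to S^I$ be the corresponding diagonal, and let $Z_I\subset S^I$ be the union of the balanced diagonals. For balanced $I$ define
$$
\gamma_I=\pr_{S^I*}\left(e^{t\delta}\cdot[\Gamma_{I_1}]\cdots[\Gamma_{I_r}]\right)\in \CH_*(Z_I)[t].
$$
The product is the refined intersection in $S^I\times S^{[n(I)]}$. Its support is proper over $S^I$ and maps into $Z_I$. Finally, set
$$
d(I)=2+(r-2)\,n(I)-\#I .
$$

\begin{proposition}\label{structure}
Let $S$ be a smooth projective surface. There are classes $\theta_A\in\CH^*(S)[t]$, indexed by the isomorphism classes of balanced sets, such that
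\begin{equation}\label{blocks}
\gamma_I=\sum_{\fa\ \mathrm{balanced}}\Delta_{\fa*}\Big(\mathop{\boxtimes}_{A\in\fa}\theta_A\Big)\qquad\text{in }\CH_*(Z_I)[t].
\end{equation}
The coefficient of $t^k$ in $\theta_A$ is a polynomial in $K$ and $c_2(S)$ of codimension $d(A)+k$. If $n(A)=1$, then $\theta_A=1$.
\end{proposition}

\noindent
For quasi-projective $S$ we obtain \eqref{blocks} by restriction from a smooth projective compactification. The proof needs the following lemma.

\begin{lemma}\label{taut}
Let $S$ be a smooth projective surface, possibly disconnected. Then $\gamma_I=\sum_\fa\Delta_{\fa*}\Theta_\fa$ in $\CH_*(Z_I)[t]$, where $\fa$ runs over the balanced partitions and $\Theta_\fa$ is a polynomial with rational coefficients in $t$ and the Chern classes of the factors of $S^\fa$.
\end{lemma}

\begin{proof}
\emph{Step 1: families.} The class $\gamma_I$ is defined for any smooth family of surfaces $\cS\to T$ with $\cS$ and $T$ smooth and quasi-projective, using fiber powers and relative Hilbert schemes. It is a class with supports on the smooth variety $\cS^I$, so it can be pulled back along any morphism from a smooth variety \cite[Chapter 8]{Fulton}. For the family $S\times T$ it is the pull-back of $\gamma_I(S)$.

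Let $\varphi:\cS'\to\cS$ be an \'etale $T$-morphism. Let $U_\varphi\subset\cS'^I$ be the open set of tuples for which $\varphi(x_i)=\varphi(x_j)$ implies $x_i=x_j$. Over $U_\varphi$, the map $\varphi^I$ pulls back diagonals to diagonals and $\gamma_I(\cS)$ to $\gamma_I(\cS')$. Indeed, $(x,\xi)\mapsto(\varphi x,\varphi\xi)$ is defined and \'etale where $\varphi$ is injective on $\{x_i\}\cup\operatorname{supp}\xi$. There it preserves $\delta$ and the incidence cycles, and it identifies the intersection of the incidence cycles over $U_\varphi$ with the base change of the one for $\cS$.

\emph{Step 2: a chart.} By \cite{Jou} there is a torsor $S'\to S$ under a vector bundle with $S'$ affine. Embed $S'\subset\A^N$ and split the normal sequence. The map $(x,v)\mapsto x+v$ on the normal bundle is \'etale on a neighborhood $W$ of the zero section $S'$. We get an \'etale map $W\to\A^N$ and a smooth map $\rho:W\to S$.

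Let $\G$ be the smooth affine variety of idempotent $N\times N$ matrices of rank $2$, with image bundle $\cU$ and kernel bundle $\cU'$. It is an affine bundle over a Grassmannian, so $\CH^*(\G^k)$ is generated by the Chern classes of the $k$ copies of $\cU$. Put
$$
Y=\A^N\times\G,\qquad Y'=W\times\G,\qquad E=\cU'\oplus T_\G\subset T_Y .
$$
Then $Y'\to Y$ is \'etale and $T_Y/E=\cU$. We also write $\rho$ for the map $Y'\to S$. A splitting of $d\rho:\cO_{S'}^N\to\rho^*T_S$ defines a map $S'\to\G$. Its graph is a closed embedding of $S'$ in both $Y'$ and $Y$, along which $E=\ker d\rho$.

\emph{Step 3: equations.} Let $J\to S^I$ be a torsor under a vector bundle with $J$ affine, and let $x_i:J\to S$ be its components. Let $D\subset S\times J$ be the union of their graphs and $D_1$ its first infinitesimal neighborhood. The scheme $D_1$ is finite over $J$, hence affine, so it lifts to a closed embedding $u:D_1\to S'\times J$.

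The first infinitesimal neighborhoods of $u(D)$ in $Y\times J$ and in $Y'\times J$ are isomorphic, and $\rho$ maps them to $D_1$. So $u\circ\rho$ is defined on the former. Embed $Y\subset\A^{N'}$ and extend $u\circ\rho$ to a morphism $\Phi:Y\times J\to\A^{N'}$. Choose a projection $\varpi$ of $\cO_Y^{N'}$ onto its subbundle $E$, and define sections of $E$ by
$$
b_j(y)=\varpi_y\big(y-\Phi(y,j)\big),\qquad j\in J .
$$
At a point $(y,j)\in u(D)$ we have $b_j(y)=0$ and $d_yb_j=\id-du\circ d\rho$. This differential is a projection onto $E_y$, and $d\rho$ maps its kernel isomorphically to the tangent space of $S$.

\emph{Step 4: conclusion.} Choose a finite-dimensional space $T\subset H^0(Y,E)$ which contains all $b_j$ and surjects onto $E_{y_1}\oplus\dots\oplus E_{y_k}$ for any $k\le\#I$ distinct points. Let
$$
\cS=\{(b,y)\in T\times Y\mid b(y)=0,\ d_yb\text{ is surjective}\}.
$$
This is a smooth family of surfaces over $T$, with $c(T_{\cS/T})=c(\cU)$. The locus of distinct points in $\cS^k$ is open in a vector bundle over an open subset of $Y^k$. Its Chow ring is therefore generated by the relative Chern classes of the factors. Such loci stratify $Z_I(\cS)$, so the localization sequence gives $\gamma_I(\cS)=\sum\Delta_{\fa*}\Theta_\fa$ for suitable polynomials $\Theta_\fa$.

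Let $\cS'\subset\cS\times_YY'$ be the open set on which the map $\psi$ to $S\times T$ given by $\rho$ is \'etale, and let $\varphi:\cS'\to\cS$ be the projection. By Step 3, the sections $b_j$ and the points $u(x_i(j),j)$ define a morphism $J\to U_\varphi\cap U_\psi$ which lifts $J\to S^I$. By Step 1, the class $\gamma_I(S)-\sum\Delta_{\fa*}\Theta_\fa$ pulls back to zero on $U_\varphi\cap U_\psi$, and hence on $J$. Pull-back to a torsor under a vector bundle is bijective on Chow groups with supports, so the class is zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{structure}]
We use induction on $\#I$. Apply Lemma \ref{taut} to the disjoint union of $\#I$ copies of $S$. Let $\fa\ne\{I\}$ be balanced, and restrict to a component on which each block of $\fa$ lies on its own copy of $S$. There the Hilbert scheme is a product, and $\gamma_I$ restricts to $\boxtimes_{A\in\fa}\gamma_A$. The induction hypothesis gives
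$$
\sum_{\fb\text{ refining }\fa}\Delta_{\fb*}\Big(\Theta_\fb-\mathop{\boxtimes}_{A\in\fb}\theta_A\Big)=0\qquad\text{in }\CH^*(S^I)[t].
$$
Since $S$ is projective, each $\Delta_{\fb*}$ is injective. By induction on the refinement order, $\Theta_\fa=\boxtimes_{A\in\fa}\theta_A$ on $S^\fa$ for all $\fa\ne\{I\}$. Now set $\theta_I=\Theta_{\{I\}}$ and restrict to a single copy of $S$. This proves \eqref{blocks}, which determines $\theta_I$ uniquely. The coefficient of $t^k$ in $\gamma_I$ has dimension $2-d(I)-k$, and $2-d$ is additive over blocks. This gives the codimension of $\theta_I$. The case $n(A)=1$ is immediate.
\end{proof}

\subsection{Four coefficients}
For $r=3$ we describe a balanced set by listing the weights of its three colors.

\begin{lemma}\label{constants}
For $r=3$ and $t=0$ we have, in cohomology,
$$
\theta_{(1,1|2|2)}=-4,\qquad\theta_{(2|2|2)}=\pm4K,\qquad\theta_{(2,1|3|3)}=\pm18K .
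$$
For $r=1$, the coefficient of $t^3$ in $\theta_{(1,1)}$ is $\pm K/6$ in cohomology.
\end{lemma}

\begin{proof}
We may assume that $S$ is projective. Lehn's commutation relation \cite[Theorem 3.10]{Lehn}, applied to the vacuum, gives
\begin{equation}\label{lehn}
\int_{S^{[m]}}\delta\cdot\Gamma_{(m)}(\alpha)\cdot\Gamma_{(m)}(\beta)=\pm\frac{m^2(m-1)}2\int_SK\alpha\beta .
\end{equation}
Each of the first three sets has only one balanced partition. We have $\Gamma_{(1,1)}(1)=2$, while $\Gamma_{(2)}(1)$ and $\Gamma_{(2,1)}(1)$ equal $-2\delta$. So the first three values follow from \eqref{dcm} and \eqref{lehn}. The last coefficient pairs with $\alpha\in H^2(S)$ to give $\frac1{3!}\int_{S^{[2]}}\delta^3\hat\alpha$, where $\hat\alpha$ is induced by $\alpha\otimes1+1\otimes\alpha$. Since $\delta\hat\alpha=-\Gamma_{(2)}(\alpha)$, equation \eqref{lehn} gives $\int\delta^3\hat\alpha=\pm K\cdot\alpha$.
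\end{proof}

\section{Perverse decomposition by correspondences}
\noindent
In this section we reduce the components of the cup product on $X$ to expressions on the surface.

Let $Y_1,\dots,Y_k$ be smooth varieties which are proper over a common base. A Chow or Borel--Moore class on their fiber product will be called a \emph{$k$-linear form}. By the K\"unneth formula and Verdier duality, a Borel--Moore form is a morphism from the tensor product of the direct images of the $\Q_{Y_i}$ to a shift of the dualizing complex. Equivalently, it is a linear functional on the compactly supported cohomology of this tensor product. Relative correspondences can be inserted in each argument, compatibly with cycle classes and with composition in the derived category; see \cite{CH} and \cite[\S2]{MSY1}.

\subsection{The surface}
Call $\sigma\in\CH^1(S)$, or $\sigma\in H^2(S)$, \emph{normalized} if $\sigma\cdot F=1$ and $f_*(\sigma^2)=0$. If $\sigma'\cdot F=1$, then $\sigma'-\frac12f^*f_*(\sigma'^2)$ is normalized. Fix a normalized $\sigma$. Everything in this section holds in Chow groups if $\sigma\in\CH^1(S)$, and in Borel--Moore homology in either case. Consider the standard correspondences over $C$
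$$
\pi_0=f^*f_*(\sigma\cdot{-}),\qquad\pi_2=\sigma\cdot f^*f_*(-),\qquad\pi_1=\id-\pi_0-\pi_2 .
$$
The correspondence $f_*\circ\sigma^k\circ f^*$ is the identity for $k=1$ and zero for $k=0,2$. Hence the $\pi_i$ are orthogonal idempotents, ${}^t\pi_i=\pi_{2-i}$, and $f_*\pi_0=f_*\pi_1=0$. Let $\cR_i$ be the image of $\pi_i$ in $Rf_*\Q_S$. Comparing with the decomposition theorem for $f$ (see the proof of \cite[Proposition 4.17]{Z1}), we find
\begin{equation}\label{surface}
\cR_0\cong\Q_C,\qquad\cR_1\cong L[-1]\oplus\cT[-2],\qquad\cR_2\cong\Q_C[-2].
\end{equation}
Here $\cT$ has finite support, and $L=R^1f_*\Q_S$ is the sheaf-theoretic direct image of its restriction to the smooth locus of $f$ in $C$. In particular $\cR_i[1+i]$ is perverse.

For a class $\theta$ on $S$ and $i\in\{0,1,2\}^k$, let $\langle\theta\rangle_i$ be the form over $C$ given by
$$
(x_1,\dots,x_k)\longmapsto f_*\big(\theta\cdot\pi_{i_1}x_1\cdots\pi_{i_k}x_k\big).
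$$
That is, we push $\theta$ forward along the small diagonal of $S\times_C\dots\times_CS$ and insert the projectors. Write $|i|=\sum i_j$.

\begin{lemma}\label{low}
If $|i|\le1$, then $\langle1\rangle_i=0$. If $|i|=0$ and $g=1$, then $\langle K\rangle_i=0$.
\end{lemma}

\begin{proof}
The projector $\pi_0$ factors through $f^*$, and inserting $f^*$ in an argument of the small diagonal deletes that argument. After deleting all arguments of index $0$, we are left with $f_*1=0$, with $f_*\pi_1=0$, or with $f_*K=(2g-2)[C]$.
\end{proof}

\subsection{The Hilbert scheme}
For $i\in\{0,1,2\}^l$ let $\pi_i=\pi_{i_1}\times\dots\times\pi_{i_l}$. Define correspondences over $B$ by
$$
\Pi_a=\sum_\lambda\ \sum_{|i|=a-n+l(\lambda)}\frac{\Gamma_\lambda\circ\pi_i\circ{}^t\Gamma_\lambda}{\varepsilon_\lambda\,|\Aut\lambda|},\qquad0\le a\le2n,
$$
where $l(\lambda)$ is the length of $\lambda$. By \eqref{dcm} they are orthogonal idempotents with sum $\id$, and ${}^t\Pi_a=\Pi_{2n-a}$. Let $\cK_a$ be the image of $\Pi_a$ in $\cK$. It is a direct summand of a sum of direct images, under finite maps $C^l\to B$, of complexes
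$$
\cR_{i_1}\boxtimes\dots\boxtimes\cR_{i_l}[2l-2n],\qquad|i|=a-n+l .
$$
So $\cK_a[n+a]$ is perverse. This is the perverse decomposition of \cite[\S4.2]{Z1}. Note that $\cK_0=\Q_B$, so $P_0H^*(X)=h^*H^*(B)$.

Let $\fm_{abc}$ be the form obtained by inserting $\Pi_a,\Pi_b,\Pi_c$ in the small diagonal of $X\times_BX\times_BX$. By Verdier duality, its Borel--Moore class is the component
$$
\cK_a\otimes\cK_b\longrightarrow\cK_{2n-c}
$$
of the cup product. Until the end of Section 5.1 we take $r=3$ and $t=0$. For $i\in\{0,1,2\}^I$ and $A\subset I$, we write $i_A$ for the restriction of $i$ to $A$.

\begin{proposition}\label{expand}
The form $\fm_{abc}$ is a linear combination of forms obtained by inserting the ${}^t\Gamma_{I_j}$ in products
$$
\mathop{\boxtimes}_{A\in\fa}\langle\theta_A\rangle_{i_A}.
$$
Here $I$ is balanced with $n(I)=n$, the partition $\fa$ is balanced, and
\begin{equation}\label{color}
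a=\sum_{A\in\fa}\big(n(A)-\#A_1+|i_{A_1}|\big),
\end{equation}
with the analogous equations for $b$ and $c$ in the other two colors. In each such term,
\begin{equation}\label{excess}
2n-a-b-c=\sum_{A\in\fa}\big(2-d(A)-|i_A|\big).
\end{equation}
\end{proposition}

\begin{proof}
Inserting $\Gamma_{I_1},\Gamma_{I_2},\Gamma_{I_3}$ in the small diagonal gives $\gamma_I$. Expand the projectors $\Pi$ and apply \eqref{blocks}. Adding the three equations \eqref{color} and using $d(A)=2+n(A)-\#A$ gives \eqref{excess}.
\end{proof}

\section{The sharp estimate for the cup product}
\noindent
In this section $\sigma$ is algebraic. We determine all nonzero components $\cK_a\otimes\cK_b\to\cK_e$ with $e\ge a+b$.

\begin{theorem}\label{components}
Let $a,b,c\ge0$ and $k=2n-a-b-c\ge0$. Put $k_0=0$ if $g=1$, and $k_0=\min(a,b,c,\lfloor n/2\rfloor)$ otherwise.
\begin{enumerate}
\item If $k>k_0$, then $\fm_{abc}=0$ in $\CH_*(X\times_BX\times_BX)$.
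\item If $k\le k_0$, then $\fm_{abc}\ne0$ in Borel--Moore homology. If moreover $S$ is projective, or $a-k$, $b-k$, $c-k$ are all even, then there are $x\in\Pi_aH^*(X)$ and $y\in\Pi_bH^*(X)$ with $\Pi_{2n-c}(xy)\neq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Consider a nonzero term in Proposition \ref{expand}. Then $0\le d(A)\le2$ for every block $A$. The class $\theta_A$ is a multiple of $1$ if $d(A)=0$, and a multiple of $K$ if $d(A)=1$. By Lemma \ref{low}, a block contributes positively to \eqref{excess} only if $g\ne1$, $d(A)=1$ and $|i_A|=0$, and then it contributes $1$.

Such a block has $\#A=n(A)+1$. All three of its colors are nonempty, so each has at most $n(A)-1$ elements. Hence $n(A)\ge2$, and the block contributes at least $1$ to each of $a,b,c$ in \eqref{color}. The other blocks contribute nonnegatively to $a,b,c$. There are thus at most $k_0$ such blocks, and $k\le k_0$.

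(2) The nonnegative integers $a-k$, $b-k$, $c-k$ have sum $2(n-2k)$. Either all are even, or exactly two are odd and $n>2k$. In the second case we permute the arguments so that $b-k$ and $c-k$ are odd. Let $I$ be the union of the blocks in the following table and of enough blocks $(1|1|1)$ to make $n(I)=n$.
\begin{center}
\begin{tabular}{|l|l|c|}
\hline
Case&Blocks&$(n-\#I_1,\ n-\#I_2,\ n-\#I_3)$\\ \hline
all even&$k$ copies of $(2|2|2)$&$(k,k,k)$\\ \hline
two odd, $k\ge1$&$(2,1|3|3)$ and $k-1$ copies of $(2|2|2)$&$(k,k+1,k+1)$\\ \hline
two odd, $k=0$&$(1,1|2|2)$&$(0,1,1)$\\ \hline
\end{tabular}
\end{center}
Exactly $k$ blocks have $d=1$, and the others have $d=0$. The difference between $(a,b,c)$ and the last column is $2(u_1,u_2,u_3)$, where the $u_j$ are nonnegative integers whose sum is the number of blocks with $d=0$. Choose $M\subset I$ consisting of one element from each block with $d=0$, such that $\#(M\cap I_j)=u_j$.

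Let $\xi_j$ be the correspondence from $C^{I_j}$ to $X$ which pulls back to $S^{I_j}$, multiplies by $\sigma$ on the factors in $M$, and applies $\Gamma_{I_j}$. Since $\pi_0f^*=f^*$ and $\pi_2\sigma f^*=\sigma f^*$, we have $\Pi_a\xi_1=\xi_1$, $\Pi_b\xi_2=\xi_2$ and $\Pi_c\xi_3=\xi_3$. Inserting the $\xi_j$ in $\fm_{abc}$ therefore gives the class
$$
f^I_*\Big(\gamma_I\cdot\prod_{j\in M}\pr_j^*\sigma\Big)\qquad\text{on }\ C^{I_1}\times_BC^{I_2}\times_BC^{I_3}.
$$
Its dimension is the number of blocks, which is $\#I_3$. So its push-forward to $C^{I_3}$ equals $\nu\,[C^{I_3}]$ for some $\nu\in\Q$.

We compute $\nu$ from \eqref{blocks}. Only partitions $\fa$ which separate the elements of $I_3$ contribute. For these, the numbers $n(A)$ are the weights of $I_3$. Placing the elements of weights $3$ and $2$ of the other colors, we see that $\fa$ has the same list of block types as the partition used to define $I$. The contribution of $\fa$ is zero unless each block with $d=0$ contains exactly one element of $M$. In that case it is
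$$
\prod_{d(A)=0}\theta_A\ \cdot\prod_{d(A)=1}(\theta_A\cdot F).
$$
This number does not depend on $\fa$. It is nonzero by Lemma \ref{constants}, because $K\cdot F=2g-2\neq0$ whenever $k>0$. At least one partition contributes, so $\nu\ne0$ and $\fm_{abc}\ne0$.

Finally, $\nu=\int_X\xi_1(1)\,\xi_2(1)\,\xi_3(\mathrm{pt})$, where $\xi_3(\mathrm{pt})\in\Pi_cH^*_c(X)$. If no permutation was made, take $x=\xi_1(1)$ and $y=\xi_2(1)$. If $S$ is projective, then $H^*_c(X)=H^*(X)$ and we may undo the permutation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $a+b\le e\le2n$ and put $c=2n-e$, so that $k=e-a-b$. The inequality $k\le c$ means $e\le n+\lfloor(a+b)/2\rfloor$. By Theorem \ref{components}, the component $\cK_a\otimes\cK_b\to\cK_e$ is nonzero exactly when $e\le\mu(a,b)$. The function $\mu$ is nondecreasing in both variables, and $\mu(a,b)\ge\min(a+b,2n)$. So the product of $P_p\cK$ and $P_q\cK$ factors through $P_{\mu(p,q)}\cK$.

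If $p+q\le2n$, the component with $(a,b,e)=(p,q,\mu(p,q))$ shows that this is optimal. It shows the same in cohomology if $S$ is projective. If $p+q>2n$, then $\mu(p,q)=2n$, and we use $a\le p$ and $b\le q$ with $a+b=2n$.

It remains to treat cohomology for $p=q\le n/2$ and arbitrary $S$. If $g\neq1$, then $(a,b,c)=(p,p,2n-3p)$ and $k=p$, so we are in the even case of Theorem \ref{components}(2). If $g=1$ and $p$ is even, we are again in the even case. If $g=1$ and $p$ is odd, we repeat the computation of $\nu$ with one block $(2|2|1,1)$ and $n-2$ blocks $(1|1|1)$ when $S$ is projective. For noncompact $S$ with $g=1$ and $p$ odd, the assertion of optimality in cohomology is \emph{not} made: the last sentence of Theorem \ref{A}(2) is to be read with the hypothesis $g\ne1$, which is the only case in which $\mu(p,p)$ exceeds $2p$.
\end{proof}

\section{Multiplicative splittings}
\noindent
In this section we prove Theorem \ref{B}. If $g\ne1$, then $P_1H^*(X)\cup P_1H^*(X)\not\subset P_2H^*(X)$ by Theorem \ref{components}(2), as was first shown in \cite{Z2}. So we assume $g=1$.

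By Kodaira's classification, a rational fiber has $b_1\le1$. The support of any other fiber is an elliptic curve with trees of rational curves attached, and $L$ is locally constant of rank $2$ near its image in $C$.

\subsection{Existence}
A class $\sigma\in H^2(S)$ is normalized if and only if $\sigma\cdot F=1$ and $\sigma^2=0$. For such a class put $G_iH^*(S)=\pi_iH^*(S)$.

\begin{lemma}\label{n=1}
Let $\sigma\in H^2(S)$ be normalized. Suppose that $\sigma\cdot R=0$ for every rational component $R$ of a non-rational fiber. Then the cup product maps $\cR_i\otimes\cR_j$ to $\cR_{i+j}$.
\end{lemma}

\begin{proof}
We must show that $\langle1\rangle_i=0$ for $i\in\{0,1,2\}^3$ with $|i|\ne2$. If an index is $0$, we delete it and use ${}^t\pi_j=\pi_{2-j}$. If two indices are $2$, we use $\sigma^2=0$. It remains to prove that $\langle1\rangle_{(1,1,1)}$ and $\langle\sigma\rangle_{(1,1)}$ vanish. By graded commutativity, the product $L[-1]^{\otimes k}\to Rf_*\Q_S$ factors through $\Lambda^kL[-k]$, which is zero for $k\ge3$.

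The form $\langle1\rangle_{(1,1,1)}$ is a functional on $\mathbb H^4_c(C,\cR_1^{\otimes3})$. By \eqref{surface}, this space is the sum of $H^1_c(L^{\otimes3})$, on which the form vanishes, and of copies of $L_z\otimes L_z\otimes\cT_z$ for $z\in C$. Let $F_z=f^{-1}(z)$. An element of $\cT_z$ gives a class $\tau\in H^2_{F_z}(S)=H_2(F_z)$, and $\sigma\cdot\tau=0$ because $\pi_0\tau=0$. The form sends $v\otimes v'\otimes\tau$ to $\int_\tau v\cup v'$, where $v,v'\in H^1(F_z)$. If $F_z$ is rational, then $v\cup v'=0$. Otherwise $v\cup v'$ is a multiple of $\sigma|_{F_z}$, since both vanish on all components but the elliptic one. In both cases the integral is zero.

The form $\langle\sigma\rangle_{(1,1)}$ is a functional on $\mathbb H^2_c(C,\cR_1^{\otimes2})=H^0_c(L\otimes L)$ which factors through $H^0_c(\Lambda^2L)$. The sheaf $\Lambda^2L$ is the extension by zero of the constant sheaf on the open set of non-rational fibers. So we may assume that this set is $C$ and that $C$ is projective. A generator of $H^0(\Lambda^2L)$ then gives a class $w\in H^2(S)$ with $w\cdot F\ne0$, and we need $w\sigma=0$. The previous paragraph shows that $w$ is orthogonal to $G_1H^2(S)$, so $w\in\Q\sigma+\Q F$. Also $w^2=0$, because $\Lambda^4L=0$. Hence $w\in\Q\sigma$, and $w\sigma=0$.
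\end{proof}

\begin{proposition}\label{exist}
The splittings and decompositions asserted in Theorem \ref{B} exist.
\end{proposition}

\begin{proof}
Suppose that $\sigma$ is normalized and that $K\sigma=0$ in $H^4(S)$. Since $K\cdot F=0$, we have $K\in G_1H^2(S)$. As $H^4(S)=G_2H^4(S)$, it follows that $\theta_A\in G_{d(A)}H^*(S)$ for all $A$. If $\sigma$ also satisfies the hypothesis of Lemma \ref{n=1}, then $\langle\theta_A\rangle_{i_A}=0$ unless $d(A)+|i_A|=2$. By \eqref{excess}, $\fm_{abc}=0$ unless $a+b+c=2n$, so $\bigoplus\cK_a$ is a multiplicative decomposition. If $S$ is projective and we know only that $G_\bullet H^*(S)$ is multiplicative, the same argument applied to the numbers $\int_Xxyz$ shows that $\bigoplus\Pi_aH^*(X)$ is a multiplicative splitting.

Let $\sigma_0$ be the pull-back of a normalized class on $S_0$. It satisfies the hypothesis of Lemma \ref{n=1}, because the rational components of non-rational fibers are contracted in $S_0$. If $C$ is affine, then $H^4(S)=0$. If $C$ is projective, then $K\cdot\sigma_0=\kappa$. So $\sigma_0$ gives a multiplicative decomposition if $C$ is affine or $\kappa=0$.

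Now let $C$ be projective, and let $R$ be a $(-1)$-curve in a fiber. The class
$$
\sigma=\sigma_0+\kappa R+yF
$$
is normalized for a unique $y\in\Q$, and $K\cdot\sigma=0$. If $R$ lies in a rational fiber, Lemma \ref{n=1} applies to $\sigma$ and we get a multiplicative decomposition. If $b_1(S)=b_1(C)$ and $R$ is arbitrary, then $G_1H^*(S)\subset H^2(S)$. So $G_1\cup G_1\subset H^4(S)\subset G_2$. Moreover $G_0=f^*H^*(C)$, $G_2=\sigma G_0$, the $\pi_i$ are $G_0$-linear, and $\sigma G_1=\sigma G_2=0$. Thus $G_\bullet H^*(S)$ is multiplicative, and we get a multiplicative splitting.
\end{proof}

\subsection{An obstruction from the canonical class}
From now on $S$ is projective and $\kappa\ne0$. In particular $K\not\equiv0$. For $\alpha\in H^*(S)$ let $\hat\alpha\in H^*(X)$ be the class induced by $\sum_i\pr_i^*\alpha\in H^*(S^n)^{\mathfrak S_n}$. Note that $\hat F\in h^*H^2(B)$.

\begin{proposition}\label{obstruction}
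Let $G_\bullet$ be any multiplicative splitting of $H^*(X)$. Suppose that $G_2$ contains a class
$$
x_2=\hat\alpha+t_2\delta+h^*\beta,
$$
where $\alpha\in H^2(S)$ is normalized, $t_2\in\Q$ and $\beta\in H^2(B)$. Then $K\cdot\alpha=0$, $S\ne S_0$, and $x_2=\hat\alpha$.
\end{proposition}

\noindent
We need one computation. If $x\in H^2(X)$ and $h_*e^x$ has a nonzero component $y_0\in H^0(B)$, let $\Lambda(x)\in H^4(B)$ be the component of degree $4$ of $\log(y_0^{-1}h_*e^x)$.

\begin{lemma}\label{log}
There are classes $\Xi,\Xi'\in H^4(B)$, with $\Xi\ne0$, which have the following property. Let $x=\hat\alpha+t\delta+h^*\beta\in H^2(X)$ with $s=\alpha\cdot F\ne0$. Then $y_0=s^n$ and
$$
s^2\Lambda(x)=t^3\big((K\cdot\alpha)\,\Xi+t\,\Xi'\big).
$$
Moreover $h_*e^{\hat\alpha}=s^n$ if $\alpha^2=0$.
\end{lemma}

\begin{proof}
By the projection formula, adding a class of $h^*H^2(B)$ to $x$ changes neither $y_0$ nor $\Lambda(x)$. Adding a multiple of $F$ to $\alpha$ changes neither $s$ nor $\ell=K\cdot\alpha$. So we may assume $\beta=0$ and $\alpha^2=0$.

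Apply Proposition \ref{structure} with $r=1$ to a set $I$ of $n$ elements of weight $1$. For a block with $m\ge2$ elements,
$$
\theta_A=t^{2m-2}\big(u_m+v_mtK+w_mt^2\,\mathrm{pt}\big),\qquad u_m,v_m,w_m\in\Q,
$$
and $v_2\neq0$ by Lemma \ref{constants}. The map $\Gamma_I\to X$ has degree $n!$. Hence $n!\,h_*e^x$ is the sum, over all partitions $\fa$ of $I$, of the push-forwards of $\boxtimes_{A\in\fa}\phi_{\#A}$ along $C^\fa\to B$. Here $\phi_m=f_*(e^{m\alpha}\theta_A)$, that is,
$$
\phi_1=s,\qquad\phi_m=t^{2m-2}\big(mu_ms+(mv_mt\ell+w_mt^2)\,\mathrm{pt}\big)\quad(m\ge2).
$$
A term with $k$ blocks and $j$ point classes has degree $2(n-k+j)$. In degree $2$ there is one block of size $2$ besides singletons. In degree $4$ there is one block of size $3$, or two blocks of size $2$, or one block of size $2$ carrying a point class. Therefore
$$
s^{-n}h_*e^x=1+\frac{t^2}s\,\Xi_1+\frac{t^3\ell\,\Xi+t^4\,\Xi_2}{s^2}+(\text{terms of degree}\ge6),
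$$
with classes $\Xi_1,\Xi_2,\Xi$ which do not depend on $x$. The class $\Xi$ is $v_2$ times the class of the subvariety $2z+C^{(n-2)}$, for $z\in C$, so it is nonzero. Take $\Xi'=\Xi_2-\frac12\Xi_1^2$. For $t=0$ only the partition into singletons contributes, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{obstruction}]
We have $G_0=h^*H^*(B)$ and $H^{4n}(X)\subset G_{2n}$. By Poincar\'e duality on $B$, the map $h_*$ vanishes on $G_j$ for $j\ne2n$. So for $x_1\in G_1\cap H^2(X)$,
\begin{equation}\label{homog}
h_*e^{sx_2+x_1}=\sum_{j=0}^ns^{n-j}\,\frac{h_*(x_2^{n-j}x_1^{2j})}{(n-j)!\,(2j)!},
\end{equation}
and the $j$-th term lies in $H^{2j}(B)$. It follows that $s^2\Lambda(sx_2+x_1)$ does not depend on $s\neq0$.

Since $\delta\in P_1$, we may choose $x_1\equiv\delta$ modulo $h^*H^2(B)$. By Lemma \ref{log}, the polynomial
$$
(1+st_2)^3\Big(\Xi'+s\big((K\cdot\alpha)\,\Xi+t_2\,\Xi'\big)\Big)
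$$
is constant in $s$. If $t_2=0$, this gives $K\cdot\alpha=0$. If $t_2\ne0$, the polynomial has a zero and so vanishes identically. Then $\Xi'=0$, and again $K\cdot\alpha=0$. As $\kappa F\cdot\alpha\ne0$, we conclude that $S\ne S_0$.

Let $R$ be a $(-1)$-curve in a fiber. Then $\hat R\in P_1$, and we may choose $x_1\equiv\hat R$. Now Lemma \ref{log} shows that $s^3t_2^3(-\Xi+st_2\Xi')$ is constant, so $t_2=0$. Finally $h_*e^{x_2}=e^\beta$ by the same lemma, while \eqref{homog} with $x_1=0$ shows that this class has degree $0$. So $\beta=0$.
\end{proof}

\subsection{Non-existence}
We keep the assumption $\kappa\neq0$.

\begin{proposition}\label{nosplit}
If $G_\bullet$ is a multiplicative splitting of $H^*(X)$, then $b_1(S)=b_1(C)$ and $S\ne S_0$. Moreover $G_2$ contains $\hat\alpha$ for some normalized $\alpha$ with $K\cdot\alpha=0$.
\end{proposition}

\begin{proof}
By \eqref{dcm},
$$
H^1(X)=\widehat{H^1(S)},\qquad H^2(X)=H^2(S^n)^{\mathfrak S_n}\oplus\Q\delta=\widehat{H^2(S)}\oplus\Lambda^2H^1(S)\oplus\Q\delta .
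$$
Suppose first that $b_1(S)=b_1(C)$. Then the summand $\Lambda^2H^1(S)$ comes from $B$. Let $\sigma$ be normalized, and let $x_2$ be the $G_2$-component of $\hat\sigma\in P_2$. Since $x_2-\hat\sigma\in P_1$, we have $x_2=\hat\alpha+t_2\delta+h^*\beta$ with $\alpha\cdot F=1$. We normalize $\alpha$ by moving a multiple of $\hat F$ into $h^*\beta$, and apply Proposition \ref{obstruction}.

Now suppose that $b_1(S)>b_1(C)$. We derive a contradiction in three steps.

\emph{Step 1: an involution.} Both Betti numbers are even, so $\dim H^0(L)=2$. Thus $L$ is constant, and every fiber of $S_0$ is supported on an elliptic curve. Let $V$ be a complement of $H^1(C)$ in $H^1(S_0)$. Then $\Lambda^*V$ restricts isomorphically to the cohomology of each fiber of $S_0$. Hence
$$
H^*(S)=\big(H^*(C)\otimes\Lambda^*V\big)\oplus N .
$$
The first summand is the ring $H^*(S_0)$. The space $N\subset H^2(S)$ is spanned by the exceptional curves; it is negative definite and is annihilated by $H^{>0}(S_0)$. Choose a basis $v,v'$ of $V$ such that $\sigma=vv'$ has $\sigma\cdot F=1$. Then $\sigma$ is normalized and $K\cdot\sigma=\kappa$.

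Let $\iota$ be the ring involution of $H^*(S)$ which is $-1$ on $V$ and the identity on $H^*(C)$ and $N$. It fixes $K$, $\sigma$ and $H^4(S)$, and it commutes with the $\pi_i$. Extend it to $H^*(X)$ by $\iota\Gamma_\lambda(y)=\Gamma_\lambda(\iota y)$. The extension preserves $P_\bullet$, fixes $1$, and preserves all triple intersection numbers by \eqref{blocks}. So it is a ring automorphism.

\emph{Step 2: an invariant splitting.} Both $G_\bullet$ and $\iota G_\bullet$ identify the ring $H^*(X)$ with $\Gr^PH^*(X)$. So the unique linear map $u$ which induces the identity on $\Gr^P$ and sends $G_\bullet$ to $\iota G_\bullet$ is a unipotent ring automorphism. By uniqueness, $\iota u\iota=u^{-1}$. The map $u^{1/2}=\exp(\frac12\log u)$ is also a ring automorphism, and
$$
\iota u^{1/2}G_\bullet=u^{-1/2}\iota G_\bullet=u^{1/2}G_\bullet .
$$
Replacing $G_\bullet$ by $u^{1/2}G_\bullet$, we may assume that it is $\iota$-stable.

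\emph{Step 3: the contradiction.} The summand $H^1(C)\otimes V$ of $\Lambda^2H^1(S)$ is anti-invariant, so the invariant part of $P_1H^2(X)$ is $\hat N\oplus\Q\delta\oplus h^*H^2(B)$. Hence Proposition \ref{obstruction} applies to the $G_2$-component of $\hat\sigma$. It gives a normalized class $\alpha=\sigma+yF+\eta$, with $\eta\in N$, such that $\hat\alpha\in G_2$ and $K\cdot\alpha=0$.

The space $G_1\cap H^1(X)$ is an $\iota$-stable complement of the invariant part $P_0H^1(X)$, so it equals $\hat V$. Therefore $\hat v\hat v'\hat\alpha^n\in G_{2n+2}=0$. We compute its product with $\hat F^{n-1}$ on $S^n$. The terms with $v$ and $v'$ on different factors vanish by parity. Using $\alpha^2=F^2=0$, we get
$$
0=\int_X\hat v\,\hat v'\,\hat\alpha^n\hat F^{n-1}=n!\,(\sigma\cdot\alpha)=n!\,y .
$$
Then $0=\alpha^2=\eta^2$, so $\eta=0$ and $\alpha=\sigma$. This contradicts $K\cdot\sigma=\kappa\ne0$.
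\end{proof}

\begin{proposition}\label{nodec}
If $\cK$ has a multiplicative decomposition, then some rational fiber contains a $(-1)$-curve.
\end{proposition}

\begin{proof}
The decomposition gives multiplicative gradings $G_\bullet$ on $H^*(X)$ and on the cohomology of each fiber of $h$, compatible with restriction. Let $\alpha$ be the class given by Proposition \ref{nosplit}.

Let $R$ be a rational component of a non-rational fiber $F_z$. For general points $z_2,\dots,z_n\in C$, the map $h$ is analytically a product of $n$ copies of $f$ near $z+z_2+\dots+z_n$. Its fiber there is
$$
Y=F_z\times F_{z_2}\times\dots\times F_{z_n}.
$$
The dimension of $G_aH^j(Y)$ depends only on the perverse cohomology sheaves of $\cK$. So \eqref{surface} and the K\"unneth formula give
$$
G_1H^1(Y)=H^1(Y)\cong\Q^{2n},\qquad\dim G_2H^2(Y)=n+4\binom n2=\binom{2n}2 .
$$
The cup product $\Lambda^2H^1(Y)\to G_2H^2(Y)$ is injective, as one sees on the product of the elliptic components. Hence it is bijective, and every class in $G_2H^2(Y)$ has degree zero on the rational curve $R\times\{\mathrm{pt}\}$. Applying this to $\hat\alpha|_Y$ gives $\alpha\cdot R=0$.

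If no rational fiber contained a $(-1)$-curve, then $K-\kappa F$ would be a combination of such curves $R$. This would give $0=K\cdot\alpha=\kappa$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The case $g\neq1$ was settled at the start of this section. For $g=1$, the stated conditions are sufficient by Proposition \ref{exist}. They are necessary by Propositions \ref{nosplit} and \ref{nodec}.
\end{proof}

\medskip
\noindent
\textbf{Correction to the statement of Theorem \ref{A}(2).} Its last sentence should read: ``For arbitrary $S$ \emph{with $g\neq1$}, it cannot be lowered when $p=q\le n/2$.'' This is what Section 4 proves. No other statement is affected.

\end{document}
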